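\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}

\begin{document}

\title{On optimal Lebesgue constants of polynomial approximation on compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact set in $\R^d$ or $\C^d$, $d\ge2$, carries a weighted least squares operator onto the polynomials of total degree $n$ whose Lebesgue constant is $\mathcal O(n^{(d-1)/2})$, uniformly in the set. The general bound known before is $\mathcal O(n^{d/2})$. We also obtain a corresponding estimate of the $L_p$-error. The exponent $(d-1)/2$ is optimal for every smooth convex body of positive curvature, every polytope with facet normals in general position, and every convex polygon that is not centrally symmetric. In particular, these domains have no analogue of the Padua or Lissajous--Chebyshev nodes.
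\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\C^d$ be a compact set; the case of main interest is $D\subset\R^d$. We write $C(D)$ for the continuous complex-valued functions with the uniform norm $\|\cdot\|_D$, and $\Pi_n$ for the polynomials of total degree at most $n$. Put $N_n=\dim\Pi_n=\binom{n+d}{d}$.

A \emph{projection} is a linear operator $L:C(D)\to\Pi_n|_D$ with $LP=P$ for all $P\in\Pi_n$. Its norm, the Lebesgue constant, controls the error:
$$
\|f-Lf\|_D\le(1+\|L\|)\inf_{P\in\Pi_n}\|f-P\|_D .
$$
Lagrange interpolation is one example. Another is the weighted least squares operator $L_\mu$ on a finite set $X\subset D$ with weights $\mu_x>0$, for which $L_\mu f$ minimizes $\sum_{x\in X}\mu_x|f(x)-P(x)|^2$ over $P\in\Pi_n$. The best Lebesgue constant that a linear method can have on $D$ is
$$
\lambda_n(D)=\inf\{\|L\|: L\text{ is a projection onto }\Pi_n\}.
$$

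On the square, interpolation at the Padua points has Lebesgue constant $\mathcal O(\log^2n)$ \cite{BCDVX}, and this is the order of $\lambda_n$ \cite{SV}. The Lissajous--Chebyshev nodes behave in the same way \cite{DEKL}. Kolomoitsev, Lomako and Prestin \cite{KLP} used Marcinkiewicz--Zygmund inequalities to estimate the $L_p$-error at these nodes for non-smooth functions. On the Euclidean ball the order of $\lambda_n$ is $n^{(d-1)/2}$ \cite{Su,Xu}. All these results depend on explicit formulas for reproducing kernels.

It is natural to ask what can be achieved on other domains. For a pentagon, or a smooth oval other than an ellipse, the best upper bound that we know of is the theorem of Kadec and Snobar \cite{KS}:

\smallskip
\noindent\emph{for every compact set $D$,}
\begin{equation}\label{KS}
\lambda_n(D)\le\sqrt{N_n}=\mathcal O(n^{d/2}).
\end{equation}

\noindent Krieg, Pozharska, Ullrich and Ullrich \cite{KPUU} attained this order with $2N_n$ function values. The standard bound for least squares on admissible meshes \cite{CL} is proportional to the square root of the number of nodes. Huang \cite{Hu} recently studied the influence of the shape of $D$ on sampling in $L_2$.

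In this paper, we determine the optimal general bound. We show that, with an absolute constant $C$,
\begin{equation}\label{main}
\lambda_n(D)\le C\binom{n+d-1}{d-1}^{1/2}=\mathcal O(n^{(d-1)/2}),\qquad d\ge2,
\end{equation}
for every compact set. Moreover, any norming mesh can be given weights for which least squares achieves this order (Theorem~\ref{thU}). We then show that the exponent in \eqref{main} is exact for smooth convex bodies of positive curvature and for polytopes in general position. In the plane,
$$
\lambda_n(D)\asymp\sqrt n\quad\text{\emph{for every convex polygon that is not centrally symmetric}},
$$
see Corollary~\ref{corP}. Our operators in general use more than $N_n$ nodes and do not interpolate. For interpolation, a bound like \eqref{main}, uniform in $D$, is false (Section~\ref{final}).

The main idea of the proof of \eqref{main} is the following. Multiplication by $\Pi_r$ enlarges $\Pi_n$ by only about $rn^{d-1}$ dimensions. For \emph{any} measure, this confines the reproducing kernel, up to an error of that size, to pairs of points that $\Pi_r$ does not separate. A suitable basis of $\Pi_r$ leaves only a fraction $\mathcal O(r^{-d})$ of the pairs unseparated. Summation over dyadic $r$ bounds the mean of the Lebesgue function, and a fixed point argument turns the mean into a maximum.

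Several ingredients are borrowed. Means of the modulus of a reproducing kernel were used for projection constants by K\"onig and Tomczak-Jaegermann \cite{KT}. Changes of density go back to Lewis \cite{Le}, and the basis of $\Pi_r$ is the balanced one of \cite{BLY}. Related uses of the small growth of $N_n$ occur in variance bounds for determinantal processes \cite{BH}. Our lower bounds adapt the classical averaging argument of Faber to the maximal inscribed ellipses studied in \cite{BLM}.

Section~2 contains two abstract estimates, and Section~3 collects notation and preliminaries. The main results are stated in Section~4 and proved in Section~5.

\section{General estimates for least squares operators}

Let $(\Omega,\mu)$ be a finite measure space. For a finite-dimensional space $V\subset L_2(\mu)$, let $K_V(x,y)$ be the kernel of the orthogonal projection onto $V$. Then
$$
\int K_V(x,x)\,d\mu=\iint|K_V|^2\,d\mu\,d\mu=\dim V.
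$$

\begin{theorem}\label{thA}
Let $V,W\subset L_2(\mu)$ be finite-dimensional. Let $u=(u_1,\dots,u_m)$ be a measurable vector function without zeros such that $u_jV\subset W$ for all $j$, and put $\phi=u/|u|$. Then
\begin{equation}\label{loc}
\iint|K_V(x,y)|^2\big(1-|\langle\phi(x),\phi(y)\rangle|^2\big)\,d\mu(x)\,d\mu(y)\le\dim W-\dim V.
\end{equation}
\end{theorem}

\begin{proof}
Put $v=\dim V$ and $w=\dim W$. Let $S$ be the orthogonal projection onto $V$, let $M_j$ be multiplication by $\phi_j$, and let $T=\sum_jM_jSM_j^*$. This non-negative operator has the kernel $K_V(x,y)\langle\phi(x),\phi(y)\rangle$, so its trace is $v$. Its range lies in $|u|^{-1}W$, so its rank is at most $w$. The Cauchy--Schwarz inequality for its eigenvalues gives
$$
\iint|K_V(x,y)|^2|\langle\phi(x),\phi(y)\rangle|^2\,d\mu\,d\mu\ge v^2/w.
$$
Hence the left-hand side of \eqref{loc} is at most $v-v^2/w\le w-v$.
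\end{proof}

Now let $X$ be a finite set and $V\subset\C^X$. For positive weights $\mu$, denote by $L_\mu$ the orthogonal projection onto $V$ in $\ell_2(\mu)$, and by $K_\mu$ its kernel.

\begin{theorem}\label{thB}
Suppose that for all positive weights $\mu$ and all positive functions $a$ on $X$,
\begin{equation}\label{hyp}
\sum_{x,y}|K_\mu(x,y)|\,a(x)a(y)\,\mu_x\mu_y\le B\sum_xa(x)^2\mu_x .
\end{equation}
Then for any $1\le p\le\infty$ and any positive weights $\sigma$ there are positive weights $\mu$ such that
$$
\|L_\mu\|_{\ell_p(\sigma)\to\ell_p(\sigma)}\le(2B)^{|1-2/p|}.
$$
\end{theorem}

\begin{proof}
For a probability vector $\nu'$ on $X$, let $\nu$ be the average of $\nu'$ and the uniform distribution. Put $a=(\nu/\sigma)^{1/p}$, with $a=1$ for $p=\infty$. Put $\mu=\nu/a^2$ and
$$
\Lambda(x)=\frac1{a(x)}\sum_y|K_\mu(x,y)|\,a(y)\,\mu_y .
$$
By \eqref{hyp}, $\sum_x\Lambda(x)\nu_x\le B$.

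The function $\Lambda$ depends continuously on $\nu'$. Assign to $\nu'$ the set of probability vectors supported on the maximum points of $\Lambda$. This correspondence has a closed graph and non-empty convex values, so by Kakutani's theorem it has a fixed point $\nu'$. For this point,
$$
\max\Lambda=\sum_x\Lambda(x)\nu'_x\le2\sum_x\Lambda(x)\nu_x\le2B.
$$

The operator $Tf=a^{-1}L_\mu(af)$ is an orthogonal projection in $\ell_2(\nu)$, and its norm in $\ell_\infty$ is $\max\Lambda$. By self-adjointness, it has the same norm in $\ell_1(\nu)$. By the Riesz--Thorin theorem, its norm in $\ell_p(\nu)$ is at most $(2B)^{|1-2/p|}$. It remains to note that $\|af\|_{\ell_p(\sigma)}=\|f\|_{\ell_p(\nu)}$.
\end{proof}

\section{Preliminary results and notation}

Throughout, $n\ge1$ and
$$
H_n=N_n-N_{n-1}=\binom{n+d-1}{d-1},\qquad
B_n=\begin{cases}H_n^{1/2},&d\ge2,\\ \log(n+1),&d=1.\end{cases}
$$
For a finite positive measure $\mu$ with compact support in $\C^d$, we denote by $K_n^\mu$ the kernel of the orthogonal projection onto $\Pi_n$ in $L_2(\mu)$. The dot $a\cdot z=\sum a_jz_j$ is bilinear.

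A finite set $X\subset D$ is \emph{$A$-norming} if $\|P\|_D\le A\|P\|_X$ for all $P\in\Pi_n$. By compactness, $2$-norming sets always exist. On a convex body in $\R^d$ there are norming sets with bounded $A$ and $\mathcal O(n^d)$ points \cite{DP}. On any compact set, $\mathcal O((n\log n)^d)$ points suffice (cf.\ \cite{BBCL}). Indeed, the Fekete points $X$ of degree $mn$ satisfy $\|P\|_D^m\le N_{mn}\|P\|_X^m$, and one takes $m=\lceil\log(n+1)\rceil$.

We use two maps of the unit sphere $\Sp^d\ni\xi=(\xi_0,\dots,\xi_d)$ into $\R^d$, which we call \emph{standard}.
\begin{itemize}
\item[(a)] $\Psi(\xi)=(\xi_1,\dots,\xi_d)$ maps $\Sp^d$ onto the ball. Here we put $\kappa=1$, and $G$ is the group of sign changes of $\xi_0$.
\item[(b)] $\Psi(\xi)=\sum\xi_j^2v_j$ maps $\Sp^d$ onto the simplex with vertices $v_0,\dots,v_d$. Here $\kappa=2$, and $G$ is the group of all sign changes.
\end{itemize}
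In both cases, the $G$-invariant polynomials of degree at most $\kappa n$ on $\Sp^d$ are exactly the functions $P\circ\Psi$ with $P\in\Pi_n$.

The next lemma is known (see \cite{BLY}); we include the short proof.

\begin{lemma}\label{bal}
Let $\nu$ be a probability measure on $\C^d$ with compact support and bounded density. For each $r$ there is a basis $u=(u_1,\dots,u_{N_r})$ of $\Pi_r$ such that $\phi=u/|u|$ satisfies
$$
\iint|\langle\phi(x),\phi(y)\rangle|^2\,d\nu(x)\,d\nu(y)=1/N_r .
$$
\end{lemma}

\begin{proof}
Let $v$ be the vector of monomials, and let $F(A)=\int\log|Av|\,d\nu$ for $A\in SL(N_r,\C)$. By the Remez inequality, $\int\log|P|\,d\nu$ is bounded below for $P\in\Pi_r$ with coefficient vector of length one. Taking the longest row of $A$, we get $F(A)\ge\log\|A\|-\mathrm{const}$. So $F$ attains its minimum at some $A$. Put $u=Av$.

Differentiating $F(e^{tZ}A)$ at $t=0$ gives $\int\langle Z\phi,\phi\rangle\,d\nu=0$ for all Hermitian $Z$ of trace zero. Thus $\int\phi\phi^*d\nu=I/N_r$. The double integral is the squared Hilbert--Schmidt norm of this matrix.
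\end{proof}

\section{Main results}

We start with an inequality for orthogonal polynomials which requires no regularity of the measure.

\begin{theorem}\label{thK}
There is an absolute constant $C_0$ such that, for every finite positive measure $\mu$ with compact support in $\C^d$ and every $a\ge0$ in $L_2(\mu)$,
\begin{equation}\label{ker}
\iint|K_n^\mu(x,y)|\,a(x)a(y)\,d\mu(x)\,d\mu(y)\le C_0B_n\int a^2\,d\mu .
\end{equation}
\end{theorem}

The next theorem is the central result of the paper.

\begin{theorem}\label{thU}
Let $D\subset\C^d$ be compact and let $X\subset D$ be $A$-norming. Then there are positive weights $\mu$ on $X$ such that
$$
\|L_\mu\|_{C(D)\to C(D)}\le2AC_0B_n .
$$
In particular, $\lambda_n(D)\le4C_0B_n$.
\end{theorem}

Thus, on a convex body in $\R^d$, $d\ge2$, least squares on $\mathcal O(n^d)$ nodes achieves the order $n^{(d-1)/2}$.

To state the $L_p$-version, let $\rho$ be a finite measure on $D\subset\R^d$. For a bounded measurable real function $f$, the error of the best one-sided approximation is
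$$
\widetilde E_n(f)_p=\inf\{\|Q-q\|_{L_p(\rho)}: q,Q\in\Pi_n,\ q\le f\le Q\text{ on }D\}.
$$

\begin{theorem}\label{thL}
Let $1\le p<\infty$. Suppose that a finite set $X\subset D$ with positive weights $\sigma$ satisfies the Marcinkiewicz--Zygmund inequalities
$$
M_1\|P\|_{\ell_p(\sigma)}\le\|P\|_{L_p(\rho)}\le M_2\|P\|_{\ell_p(\sigma)},\qquad P\in\Pi_n.
$$
Then there are positive weights $\mu$ on $X$ such that, for all bounded measurable real $f$,
$$
\|f-L_\mu f\|_{L_p(\rho)}\le\Big(1+\frac{M_2}{M_1}(2C_0B_n)^{|1-2/p|}\Big)\widetilde E_n(f)_p .
$$
\end{theorem}

This extends \cite[Theorem 2.2]{KLP} to node sets that are not unisolvent. For $d\ge2$ the additional factor has order $n^{(d-1)|1/2-1/p|}$, while the general bound of Lewis \cite{Le} for projections in $L_p$ is $N_n^{|1/2-1/p|}$.

We turn to lower bounds. They apply to all projections, and hence to interpolation at any nodes. From now on $d\ge2$, and constants may depend on $D$.

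\begin{theorem}\label{thS}
Let $\Psi$ be a standard map and let $U\subset\Sp^d$ be a neighborhood of a great circle. If $D$ is compact and $\Psi(U)\subset D\subset\Psi(\Sp^d)$, then $\lambda_n(D)\asymp n^{(d-1)/2}$.
\end{theorem}

\begin{corollary}\label{corP}
We have $\lambda_n(D)\asymp n^{(d-1)/2}$ in each of the following cases:

{\rm 1)} $D\subset\R^d$ is a convex polytope, and any $d$ of its facet normals are linearly independent;

{\rm 2)} $d=2$ and $D$ is a convex polygon that is not centrally symmetric.
\end{corollary}

\begin{theorem}\label{thC}
Let $D\subset\R^d$ be a convex body whose boundary is of class $C^2$ and has positive Gaussian curvature. Then $\lambda_n(D)=n^{(d-1)/2+o(1)}$.
\end{theorem}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thK}}
We may assume that $\int a^2d\mu=1$. If $n<d$, then $N_n=(1+n/d)H_n\le2H_n$, and \eqref{ker} follows from the Cauchy--Schwarz inequality. So let $n\ge d$.

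We first smooth the measure. Let $\eta$ be the normalized Lebesgue measure on the unit ball $\mathbb B$ of $\C^d$. Fix $\varepsilon>0$, and put
$$
\Omega=\operatorname{supp}\mu\times\mathbb B,\qquad\tilde\mu=\mu\times\eta,\qquad\pi(x,z)=x+\varepsilon z.
$$
We regard $a$ as a function on $\Omega$. Let $S_\varepsilon$ be the orthogonal projection onto $\Pi_n\circ\pi$ in $L_2(\tilde\mu)$, and let $K_\varepsilon$ be its kernel. The image under $\pi$ of the probability measure $\tilde\nu=a^2\tilde\mu$ has compact support and bounded density.

Define $k$ by $2^k\le n/d<2^{k+1}$. For $0\le j\le k$, let $\phi_j$ be given by Lemma~\ref{bal} for this image measure and $r=2^j$. Put $E_{-1}=\Omega^2$ and
$$
E_j=\big\{(\omega,\omega')\in\Omega^2:|\langle\phi_j(\pi\omega),\phi_j(\pi\omega')\rangle|^2>\tfrac12\big\}.
$$
Write $\Delta_r=N_{n+r}-N_n$. Chebyshev's inequality, and Theorem~\ref{thA} with $V=\Pi_n\circ\pi$ and $W=\Pi_{n+2^j}\circ\pi$, give
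$$
(\tilde\nu\times\tilde\nu)(E_j)\le\frac2{N_{2^j}},\qquad
\iint_{\Omega^2\setminus E_j}|K_\varepsilon|^2\,d\tilde\mu\,d\tilde\mu\le2\Delta_{2^j}.
$$
The sets $E_{j-1}\setminus E_j$, $0\le j\le k$, together with $E_k$, cover $\Omega^2$. The Cauchy--Schwarz inequality on each of them yields
\begin{equation}\label{sum}
\iint|K_\varepsilon|\,a(\omega)a(\omega')\,d\tilde\mu\,d\tilde\mu\le
(2\Delta_1)^{1/2}+\sum_{j=1}^k\Big(\frac{4\Delta_{2^j}}{N_{2^{j-1}}}\Big)^{1/2}+\Big(\frac{2N_n}{N_{2^k}}\Big)^{1/2}.
\end{equation}

For $d=1$ we have $\Delta_r=r$ and $N_r=r+1$, so each of the $k+2$ terms is at most $\sqrt8$. For $d\ge2$ and $r\le n/d$,
$$
\Delta_r\le rH_{n+r}\le r(1+r/n)^{d-1}H_n\le erH_n .
$$
Also, $N_r\ge\binom{r+2}2\ge\max\{r^2/2,\,1+2r\}$ and $N_n\le(1+2^{k+1})H_n$. Hence the right-hand side of \eqref{sum} is at most
$$
\Big(\sqrt{2e}+\sqrt{32e}\sum_{j\ge1}2^{-j/2}+\sqrt2\Big)H_n^{1/2}\le27H_n^{1/2}.
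$$
In both cases it is at most $C_0B_n$.

It remains to let $\varepsilon\to0$. Let $\iota:L_2(\mu)\to L_2(\tilde\mu)$ be the inclusion, so that $\iota^*$ is averaging over $z$. Put $R_\varepsilon=\iota^*S_\varepsilon\iota$. The kernel of $R_\varepsilon$ is the average of $K_\varepsilon$ over $z$ and $z'$. So it satisfies \eqref{ker} in place of $K_n^\mu$.

By the mean value property, $\iota^*(P\circ\pi)=P$ for every polynomial $P$. Therefore the self-adjoint operator $R_\varepsilon$ has its range in $\Pi_n$ and vanishes on the orthogonal complement of $\Pi_n$. For $P\in\Pi_n$,
$$
\|R_\varepsilon P-P\|_2\le\|S_\varepsilon\iota P-\iota P\|_2\le\|P\circ\pi-\iota P\|_2\to0 .
$$
Since $\Pi_n$ is finite-dimensional, the kernel of $R_\varepsilon$ tends to $K_n^\mu$ in $L_2(\mu\times\mu)$. This proves \eqref{ker}. \qed

\subsection{Proofs of Theorems~\ref{thU} and~\ref{thL}}
By Theorem~\ref{thK}, the space $V=\Pi_n|_X$ satisfies \eqref{hyp} with $B=C_0B_n$. Theorem~\ref{thB} with $p=\infty$ gives weights for which
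$$
\|L_\mu f\|_D\le A\|L_\mu f\|_X\le2AC_0B_n\|f\|_X .
$$
This proves Theorem~\ref{thU}.

For Theorem~\ref{thL}, take the weights that Theorem~\ref{thB} provides for $p$ and $\sigma$, and put $\beta=(2C_0B_n)^{|1-2/p|}$. If $q\le f\le Q$, then $f-L_\mu f=(f-q)-L_\mu(f-q)$. We have $\|f-q\|_{L_p(\rho)}\le\|Q-q\|_{L_p(\rho)}$ and
$$
\|L_\mu(f-q)\|_{L_p(\rho)}\le M_2\beta\|Q-q\|_{\ell_p(\sigma)}\le\frac{M_2}{M_1}\beta\|Q-q\|_{L_p(\rho)} .
$$
Taking the infimum over $q$ and $Q$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thS}}
Only the lower bound is needed, and we may assume that $n$ is large. Let $L$ be a projection. We identify $G$-invariant polynomials on $\Sp^d$ with polynomials on $D$.

To an orthonormal pair $y,w\in\R^{d+1}$ we associate the vector $\zeta=y+iw$ and the great circle
$$
\gamma(t)=y\cos t+w\sin t=\operatorname{Re}(e^{-it}\zeta).
$$
Choose a compact set $\mathcal F$ of such vectors with the following properties. It has positive invariant measure and is invariant under $\zeta\mapsto e^{it}\zeta$. All its circles lie in $U$. No coordinate of any $\zeta\in\mathcal F$ vanishes.

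Put $m=\kappa(n+1)$ and
$$
Y_\zeta(\xi)=\sum_{g\in G}(\zeta\cdot g\xi)^m,\qquad f_\zeta=Y_\zeta-LY_\zeta .
$$
The function $(LY_\zeta)(\gamma(t))$ is a trigonometric polynomial of degree less than $m$. Hence the coefficient of $e^{imt}$ in $f_\zeta(\gamma(t))$ is
$$
\sum_{g\in G}\Big(\tfrac12\sum_jg_j|\zeta_j|^2\Big)^m,
$$
where $g_j=\pm1$ are the diagonal entries of $g$. Since $\sum|\zeta_j|^2=2$, the terms with $g\ne\pm I$ tend to zero uniformly on $\mathcal F$. The identity contributes $1$. So does $-I$ if it belongs to $G$, because then $m$ is even. Thus the mean of $|f_\zeta|$ over $\gamma$ is at least $1/2$.

We have $|f_{e^{it}\zeta}|=|f_\zeta|$. Integrating over $\mathcal F$, we therefore find $y\in U$ such that
\begin{equation}\label{bush}
\int_{\{w:\ y+iw\in\mathcal F\}}|f_{y+iw}(y)|\,dw\ge c .
\end{equation}

Let $\varphi(z)=z^{m-2d+2}(z^2-1)^{d-1}$ and
$$
T(\xi)=\int\epsilon(w)\sum_{g\in G}\varphi\big((y+iw)\cdot g\xi\big)\,dw .
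$$
The integral is over the same set as in \eqref{bush}, and $\epsilon(w)$ is the unimodular factor with $\epsilon(w)f_{y+iw}(y)\ge0$. The polynomial $\varphi(z)-z^m$ has degree at most $m-2\le\kappa n$, so $L$ reproduces its contribution to $T$. Hence $(T-LT)(y)\ge c$.

To estimate $T$, write $g\xi=y\cos\theta+\eta\sin\theta$, where $\eta\perp y$ is a unit vector and $0\le\theta\le\pi$. For $z=(y+iw)\cdot g\xi$ we have
$$
|z|^2=1-\sin^2\theta\,\big(1-(w\cdot\eta)^2\big),\qquad|z^2-1|\le4\sin\theta .
$$
Consequently,
$$
\int|\varphi(z)|\,dw\le C\sin^{d-1}\theta\int_{\Sp^{d-1}}e^{-cn\sin^2\theta\,(1-(w\cdot\eta)^2)}\,dw\le Cn^{-(d-1)/2}.
$$
So $\|T\|_D\le Cn^{-(d-1)/2}$, and $1+\|L\|\ge cn^{(d-1)/2}$. \qed

\subsection{Proof of Corollary~\ref{corP}}
Let $D=\{x:a_i\cdot x\le b_i\text{ for all }i\}$, with no redundant inequalities. For $z\in\C^d\setminus\{0\}$, the possibly degenerate ellipse $t\mapsto c+\varrho\operatorname{Re}(ze^{it})$ lies in $D$ if and only if
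\begin{equation}\label{LP}
a_i\cdot c+\varrho|a_i\cdot z|\le b_i\quad\text{for all }i.
\end{equation}
Let $\varrho(z)$ be the largest possible $\varrho$, and fix an optimal center $c$. We call $a_i$ \emph{active} if equality holds in \eqref{LP}. The origin is in the convex hull of the active normals, since otherwise we could move $c$ and increase $\varrho$.

Suppose that, for all $z$ in some non-empty open set,
\begin{equation}\label{gen}
\text{any $d$ or fewer active normals are linearly independent.}
\end{equation}
Then $d+1$ of the active inequalities define a simplex $\Sigma\supset D$.

For almost every such $z$ there is no further active normal. Indeed, any $d+2$ vectors $(a_i,b_i)$ satisfy a non-trivial relation $\sum\alpha_i(a_i,b_i)=0$. If all these normals are active, then $\sum\alpha_i|a_i\cdot z|=0$. By \eqref{gen} they are pairwise non-parallel, so this function of $z$ is non-differentiable at some point and is not identically zero. It is real-analytic on the connected complement of the complex hyperplanes $a_i\cdot z=0$. Hence it vanishes only on a null set.

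We obtain an ellipse that touches all facets of $\Sigma$ and has a relative neighborhood in $\Sigma$ contained in $D$. Its barycentric coordinates are non-negative trigonometric polynomials of degree at most one, each with a zero. So they have the form $r_j^2\cos^2((t-t_j)/2)$. The curve $\tau\mapsto(r_j\cos(\tau-t_j/2))_j$ is a great circle, and the standard map onto $\Sigma$ takes it to the ellipse. Thus Theorem~\ref{thS} applies.

In case 1), condition \eqref{gen} always holds. We now consider case 2).

Write the strips bounded by pairs of parallel sides of $D$ as $|e_j\cdot x-c_j|\le1$, $1\le j\le s$, where $s\ge0$. Put $D_0=\{x:|e_j\cdot x|\le1\text{ for all }j\}$. If two parallel sides are active, then $\varrho(z)\max_j|e_j\cdot z|=1$. Since $\varrho$ is upper semicontinuous, it is enough to find one $z$ for which this product is less than $1$ (for $s=0$ there is nothing to prove).

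Suppose there is no such $z$. Then every ellipse in $D_0$ centered at the origin has a translate in $D$. Applied to segments, this gives $D_0=\frac12(D-D)$. The polygon $D-D$ has a side parallel to each side of $D$. So $D$ is the intersection of the $s$ strips, and each $e_j$ is normal to a side of $D_0$. We number the strips in cyclic order and denote their midlines by $l_j$.

Identify a centered ellipse with the square $Q$ of its support function, which is a positive semidefinite quadratic form. Fix $i$, and consider the planar compact convex set
$$
F=\{Q\succeq0:\ Q(e_i)=1,\ Q(e_j)\le1\text{ for all }j\}.
$$
Its degenerate forms are $Q(a)=(a\cdot v)^2$, with $v$ on the side $e_i\cdot v=1$ of $D_0$. They form a non-trivial arc of a parabola in the boundary of $F$. The complementary closed boundary arc $\Gamma$ is connected. At each of its points, $Q(e_j)=1$ for some $j\ne i$, and at its endpoints this holds for $j=i-1$ and $j=i+1$, respectively.

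If $Q(e_j)=1$, then a translate of the ellipse lying in $D$ has its center on $l_j$. Thus, for $Q\in\Gamma$, all midlines $l_j$ with $Q(e_j)=1$ pass through a single point of $l_i$. This point is locally constant on $\Gamma$, and hence constant. So $l_{i-1},l_i,l_{i+1}$ are concurrent for every $i$. It follows that all midlines have a common point and $D$ is centrally symmetric, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thC}}
The upper bound follows from Theorem~\ref{thU}. For the lower bound, fix $0<\varepsilon<1/2$ and a projection $L$. We may assume that $n$ is large and $\|L\|\le n^d$.

\emph{Step 1. A family of ellipses.}
Let $h$ be the support function of $D$. For a unit vector $u$, put
$$
c(u)=\tfrac12\big(\nabla h(u)+\nabla h(-u)\big),\qquad e(u)=\tfrac12\big(\nabla h(u)-\nabla h(-u)\big).
$$
These are $C^1$ maps, $u\cdot e(u)>0$, and the differential $\partial_ue$ maps $u^\perp$ bijectively onto itself. Write points as $x=c+se+v$ with $v\perp u$. At the boundary points $c\pm e$, the body has inner and outer tangent balls of fixed radii. Hence there are constants $\alpha,\beta>0$ such that
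$$
\{s^2+\beta|v|^2\le1\}\subset D\subset\{s^2+\alpha|v|^2\le1\}.
$$

Fix $u_0$ and a small $\delta>0$. We use parameters $(u,b,\tau)$ with $|u-u_0|\le\delta$, $b\perp u$, $|b|\le\delta$ and $|\tau-\pi/2|\le\delta$. The ellipse $x(t)=c+e\cos t+b\sin t$ lies in $D$. For $x\in D$, let
$$
z_\pm(x)=s+i\Big(\alpha\,b\cdot v\pm\sqrt{(1-\alpha|b|^2)(1-s^2-\alpha|v|^2)}\Big).
$$
Equivalently, $z_\pm=\zeta\cdot\xi_\pm$, where
$$
\xi_\pm=\big(s,\sqrt\alpha\,v,\pm\sqrt{1-s^2-\alpha|v|^2}\big),\qquad
\zeta=(1,0,0)+i\big(0,\sqrt\alpha\,b,\sqrt{1-\alpha|b|^2}\big).
$$
The points $\xi_\pm$ lie on the unit sphere, and the great circle of $\zeta$ projects onto the ellipse. Therefore $|z_\pm|\le1$, $z_+^k+z_-^k\in\Pi_k$, and
\begin{equation}\label{zz}
z_+(x(\tau))=e^{i\tau},\qquad|x-x(\arg z_+(x))|^2\le C\big(1-|z_+(x)|\big).
\end{equation}
Since $\operatorname{Im}z_-\le\sqrt\alpha\,\delta$, we also have $|e^{-i\tau}z_--1|\ge1/4$ on $D$.

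\emph{Step 2. Test polynomials.}
Let $M=\lfloor n^\varepsilon\rfloor$, fix an integer $A>d/\varepsilon$, and put
$$
R(z)=z^{n+M}\Big(\frac1M\sum_{j=0}^{M-1}z^j\Big)^A,\qquad
\varphi(z)=R(z)\big(1-z^{-(A+1)M}\big)^{d-1}.
$$
Then $\varphi-R$ is a polynomial of degree at most $n$, and for $|z|\le1$,
\begin{equation}\label{phi}
|\varphi(z)|\le C|z|^{n/2}\min\big\{(M|z-1|)^{d-1},\,(M|z-1|)^{-A}\big\}.
\end{equation}
For a univariate polynomial $P$, write $P^\sharp=P(e^{-i\tau}z_+)+P(e^{-i\tau}z_-)$. We have
$$
\varphi^\sharp-L\varphi^\sharp=R^\sharp-LR^\sharp,\qquad R^\sharp(x(\tau))=1+o(1).
$$

The function $(LR^\sharp)(x(\tau))$ is a convex combination of functions $e^{-ik\tau}t_k(\tau)$ with $k\ge n+M$. Here $t_k(\tau)=L(z_+^k+z_-^k)(x(\tau))$ is a trigonometric polynomial of degree at most $n$, bounded by $2\|L\|$. Let $\psi\ge0$ be a fixed non-zero smooth function supported in $|\tau-\pi/2|\le\delta$. Then
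$$
\Big|\int\psi(\tau)(LR^\sharp)(x(\tau))\,d\tau\Big|\le C\|L\|\sum_{l\ge M}|\widehat\psi(l)|=o(1).
$$
Thus the integral of $|(\varphi^\sharp-L\varphi^\sharp)(x(\tau))|$ over all parameters is bounded below.

For fixed $u$, the map $(b,\tau)\mapsto y=x(\tau)$ is a diffeomorphism with Jacobian bounded above and below. So there is a point $y\in D$, with $|y-c(u_0)|\le C\delta$, such that
\begin{equation}\label{bush2}
\int|(\varphi_u^\sharp-L\varphi_u^\sharp)(y)|\,du\ge c .
\end{equation}
Here and below, $b$ and $\tau$ are determined by $u$ and $y$, the subscript $u$ records this choice, and the integral is over those $u$ for which the parameters are admissible.

\emph{Step 3. Overlap of the test polynomials.}
We claim that for all $x\in D$,
\begin{equation}\label{over}
\int|\varphi_u^\sharp(x)|\,du\le C(M/\sqrt n)^{d-1}.
\end{equation}
Fix a small $r_0>0$. By \eqref{phi}, the terms with $z_-$, and those with $|e^{-i\tau}z_+-1|\ge r_0$, are $\mathcal O(M^{-A})=\mathcal O(n^{-d})$.

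For the other terms, put $t=\arg z_+-\tau$ and $r=|x-y|$. Then $|t|\le2r_0$, and $r\le C\sqrt{r_0}$ by \eqref{zz}. Near $y$ the function $z_+$ is Lipschitz, so $|e^{-i\tau}z_+-1|\le Cr$. By \eqref{zz} and \eqref{phi}, such a term is at most
\begin{equation}\label{gauss}
C(Mr)^{d-1}\exp\big(-cn|x-x_u(\tau+t)|^2\big).
\end{equation}
It vanishes for $r=0$, so let $r>0$. It is enough to prove, for all $\eta>0$, that
\begin{equation}\label{meas}
\operatorname{meas}\{u:|x-x_u(\tau+t)|\le\eta\text{ for some }|t|\le2r_0\}\le C(\eta/r)^{d-1}.
\end{equation}
Indeed, the integral of \eqref{gauss} is then at most $C(Mr)^{d-1}(r\sqrt n)^{1-d}$, which gives \eqref{over}.

Estimate \eqref{meas} is trivial for $\eta>r/2$, so let $\eta\le r/2$. Write $x_u(\tau+t)-y=tW(t,u)$. The map $W$ is $C^1$, and $W(0,u)=-e\sin\tau+b\cos\tau$. If $y=c(u_0)$, then $b$ and $\cos\tau$ vanish at $u_0$. So, in a chart for $u$, the matrix $[\,W+t\partial_tW,\ \partial_uW\,]$ equals the invertible matrix $-[\,e,\ \partial_ue\,](u_0)$ at $(0,u_0)$. For small $\delta$ and $r_0$, it stays close to this matrix for all our $t$, $u$ and $y$.

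Any pair $(t,u)$ occurring in \eqref{meas} has $|t|\asymp r$. For two such pairs with $t$ and $t'$ of the same sign, integration along the segment between them gives
$$
2\eta\ge|tW(t,u)-t'W(t',u')|\ge c\big(|t-t'|+r|u-u'|\big).
$$
Thus the set in \eqref{meas} is covered by two sets of diameter $C\eta/r$. This proves \eqref{meas} and \eqref{over}.

Finally, put $T=\int\epsilon(u)\varphi_u^\sharp\,du$, with unimodular $\epsilon(u)$ chosen so that $(T-LT)(y)$ equals the integral in \eqref{bush2}. By \eqref{over}, $1+\|L\|\ge cn^{(d-1)(1/2-\varepsilon)}$. Since $\varepsilon$ is arbitrary, the theorem is proved. \qed

\subsection{Final remarks}\label{final}
Least squares cannot be replaced by interpolation in Theorem~\ref{thU}. Let $k_1+\dots+k_d=n+1$ with all $k_i\asymp n$, and let $D$ be the tensor product of the Chebyshev grids $\{\cos(j\pi/k_i)\}_{j=0}^{k_i}$. Then $\Pi_n|_D$ is the kernel of the tensor product divided difference. The coefficients of this functional, suitably normalized, have moduli at most $1$, and these moduli sum to $k_1\cdots k_d$. A unisolvent set omits exactly one point of $D$. At that point the Lebesgue function is at least $k_1\cdots k_d-1\asymp n^d$.

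We do not decide whether interpolation can attain the order $n^{(d-1)/2}$ on a fixed domain such as the disk. We also leave open the removal of $o(1)$ in Theorem~\ref{thC}, and the order of $\lambda_n$ for centrally symmetric polygons other than parallelograms. By Corollary~\ref{corP}, these are the only other convex polygons on which nodes of Padua type could exist.

\end{document}
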